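\documentclass[twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\btq}{\tilde{\mathbf{q}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
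\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PMH}{P^{\mathrm{MH}}}
\newcommand{\eps}{\varepsilon}

\title{On the necessity and optimality of the accept-reject mechanism\\
for Metropolis-Hastings algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The involutive theorem of Glatt-Holtz, Krometis and Mondaini gives a
sufficient condition for an accept-reject kernel to be reversible. We study
what is possible when neither an involution nor reversibility is assumed. On
a general measurable space, and for arbitrary proposal maps, we consider all
selection rules that keep the target invariant when it is reweighted and
that read the weight only at the current and the proposed states. With one
proposal, every such rule satisfies detailed balance and is dominated by the
Metropolis-Hastings rule. For a deterministic proposal, the two hypotheses of
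the involutive theorem turn out to be necessary.

With $p\ge 2$ proposals detailed balance can fail, but Metropolis-Hastings
remains optimal up to explicit factors. If the averaged proposal kernel is
reversible for some reference measure, as it is for random walk and
preconditioned Crank-Nicolson proposals, then the $r$-th moment of the
stationary jump of any observable is at most $p^r$ times that of
Metropolis-Hastings. This is sharp for $r=1$ and sharp within a factor of two
for $r>1$. For arbitrary proposal kernels the bound holds with an additional
factor $\exp(4\sqrt{p+1})$, and no polynomial factor suffices. The results
also apply to lifted samplers.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Markov chain Monte Carlo method for a probability measure $\mu$ on a space
$X$ is built around a kernel $P$ that leaves $\mu$ invariant. Most kernels in
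use have the same two stages: draw one or more candidates, then choose the
next state after evaluating the target density at these candidates. Since
\cite{Met,Has}, the second stage has usually been designed to satisfy
detailed balance,
\begin{equation}\label{eq:db}
  \mu(d\bq)P(\bq,d\btq)=\mu(d\btq)P(\btq,d\bq),
\end{equation}
although sampling requires only invariance. This paper asks whether the
weaker requirement admits other mechanisms, and how much better they can be.

\subsection{Background: Which accept-reject mechanisms are correct?}

The main result of Glatt-Holtz, Krometis and Mondaini \cite[Theorem 2.1]{GKM}
starts from a Markov kernel $\cV$ from $X$ to an auxiliary space $Y$, the
measure $\cM(d\bq,d\bv)=\cV(\bq,d\bv)\mu(d\bq)$, and a measurable map $S$ of
$X\times Y$ to itself. It assumes
\begin{equation*}
  \text{(P1)}\quad S^2=I,\qquad\qquad \text{(P2)}\quad S^*\cM\ll\cM,
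\end{equation*}
and concludes that accepting the first component of $S(\bq,\bv)$ with
probability
\begin{equation}\label{eq:inv}
  \hat\alpha=1\wedge\frac{dS^*\cM}{d\cM}
\end{equation}
gives \eqref{eq:db}. The theorem reformulates the framework of Tierney
\cite{Tie}, and parallel versions appear in \cite{NWEV,ALL}. Hypothesis (P2)
can be dropped by restricting to a suitable set \cite{ALL,GKM}. For a given
involution, Cornish and Wang \cite{CW} obtain necessary and sufficient
conditions for reversibility. Sufficient conditions for the reversibility of
kernels with several proposals are given in \cite{GHKM24,GHKM26}.

The comparison theorems for these kernels also start from \eqref{eq:db}.
Peskun \cite{Pes} and Tierney \cite{Tie} showed that the Metropolis-Hastings
rule is the best \emph{reversible} rule for one proposal. Pozza and Zanella
\cite[Theorem 1]{PZ}, whose work is the closest to ours, showed that a
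\emph{reversible} kernel with $p$ proposals is bounded, off the diagonal, by
$p$ times the Metropolis-Hastings kernel of the averaged proposal.

Non-reversible mechanisms do exist. Bierkens \cite{Bie} modifies the Hastings
ratio by a vorticity matrix that must be compatible with the target.
Neklyudov and Welling \cite{NW} replace the involution by a bijection and
inspect the target along its orbit. Suwa and Todo \cite{ST} select
non-reversibly among several candidates, and lifted chains \cite{DHN,CLP}
carry a momentum from one step to the next. The theorems of Peskun, Tierney,
and Pozza and Zanella do not cover such methods.

\subsection{Overview of the Contribution}

We keep the measurable setting of \cite{GKM}, allow $p\ge1$ arbitrary
proposal maps, and drop (P1), (P2) and \eqref{eq:db}. What we retain is the
feature that makes the Hastings ratio usable. If the target is multiplied by
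a weight $w$, the rule must remain correct, and it may learn about $w$ only
from its values at the current and proposed states. We call such rules
\emph{exact local rules}. Every reversible kernel with $p$ proposals comes
from one, so the class contains the algorithms of
\cite{GKM,ALL,GHKM24,PZ}.

Our main result is Theorem~\ref{thm:main}. For $p=1$ it shows that an exact
local rule must be reversible. This turns the theorem of \cite{GKM} into a
characterization, valid for any map $S$, and extends Peskun's optimality to
all exact local rules. Corollary~\ref{cor:nec} shows that (P1) and (P2) are
forced, and that \eqref{eq:inv} is maximal.

For $p\ge2$ the theorem compares an arbitrary exact local rule with
Metropolis-Hastings. The probability of moving improves by at most a factor
$p$. If the averaged proposal kernel is reversible for some reference
measure, then the flow across any cut also improves by at most $p$, and the
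Dirichlet form by at most $p^2$. The order $p^2$ is attained, so the bound of
\cite{PZ} is false without reversibility.

One would like the same bounds for every proposal kernel.
Theorem~\ref{thm:sharp} disproves this, even with a polynomial loss, by a
reduction to the clique versus independent set problem. We show that a loss
of $\exp(O(\sqrt p))$ suffices. The exact growth of this loss remains open.

Section~\ref{sec:form} states the results, Sections~\ref{sec:one} and
\ref{sec:multi} prove the upper bounds, and Section~\ref{sec:sharp} gives the
examples. Section~\ref{sec:class} treats classical and lifted algorithms.

\section{General Formulation of Local Accept-Reject Mechanisms}
\label{sec:form}

\subsection{Preliminaries on Measure Theory}

All sets and maps are measurable, and $\phi^*\nu$ is the pushforward of $\nu$
by $\phi$. For a finite measure $\eta$ on $X\times X$, let $\eta^\perp$ be
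its image under the exchange of coordinates; $\eta$ is \emph{symmetric} if
$\eta=\eta^\perp$. Symmetry follows once $\eta(A\times B)=\eta(B\times A)$
for all disjoint $A,B$, because any rectangle $A\times B$ is the union of two
rectangles with disjoint sides and the square $(A\cap B)^2$.

We write $\eta\wedge\eta^\perp$ for the largest measure below both $\eta$ and
$\eta^\perp$. It is symmetric. A space is \emph{countably separated} if
countably many measurable sets separate its points, in which case its
diagonal is measurable.

\begin{Lemma}\label{lem:part}
Let $\gamma=\eta\wedge\eta^\perp$ and $\delta>0$. There is a finite partition
of $X$ such that every finite refinement $\cC$ of it satisfies
\[
  \sum_{C,C'\in\cC}\big[\eta(C\times C')\wedge\eta(C'\times C)
  -\gamma(C\times C')\big]\le\delta .
\]
Each term of the sum is nonnegative.
\end{Lemma}
\begin{proof}
The last claim is clear. By the Hahn decomposition there is a set $H$ with
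$\gamma(X\times X)=\eta(H)+\eta^\perp(H^c)$. Choose a finite union of
rectangles $H'$ with $(\eta+\eta^\perp)(H\triangle H')\le\delta$. If $H'$ is
a union of products of cells of $\cC$, then the sum of the minima is at most
$\eta(H')+\eta^\perp(X^2\setminus H')\le\gamma(X\times X)+\delta$.
\end{proof}

\subsection{The Main Result}

Let $X,Y$ be measurable spaces, $\mu$ a probability measure on $X$, and $\cV$
a Markov kernel from $X$ to $Y$. Put $\cM(d\bq,d\bv)=\cV(\bq,d\bv)\mu(d\bq)$.
Let $S_1,\dots,S_p$ be \emph{any} measurable maps of $X\times Y$ to itself.
For $\bz=(\bq,\bv)$ define the current state and the proposals by
\[
  F_0(\bz)=\bq,\qquad F_j(\bz)=\Pi_1\circ S_j(\bz),\quad j=1,\dots,p,
\]
where $\Pi_1$ is the projection onto $X$. A \emph{weight} is a function
$w:X\to(0,\infty)$ that is bounded above and bounded away from zero.

\begin{Definition}\label{def:rule}
A \emph{local rule} is a measurable map $\alpha=(\alpha_0,\dots,\alpha_p)$
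from $X\times Y\times(0,\infty)^{p+1}$ to the probability vectors. For a
weight $w$ it defines the Markov kernel
\begin{equation}\label{eq:Pw}
  P_w(\bq,d\btq)=\sum_{j=0}^p\int_Y
  \alpha_j\big(\bz,w(F_0(\bz)),\dots,w(F_p(\bz))\big)\,
  \delta_{F_j(\bz)}(d\btq)\,\cV(\bq,d\bv).
\end{equation}
The rule is \emph{exact} if $w\mu$ is invariant under $P_w$ for every weight
$w$. We write $P$ for the kernel with $w\equiv1$, and
$\Gamma(d\bq,d\btq)=\mu(d\bq)P(\bq,d\btq)$ for its stationary flow.
\end{Definition}

The data $\cV$, $S_j$ and $\alpha$ may depend on $\mu$ in any way, for
instance through gradients. Only the dependence on $w$ is restricted. The
resulting sampler is Algorithm~\ref{alg:local}.

\begin{algorithm}[H]
\caption{(Local rule for the target proportional to $w\mu$)}\label{alg:local}
\begin{algorithmic}[1]
\State Choose $\bq_0\in X$.
\For{$k\ge0$}
\State Draw $\bv_k\sim\cV(\bq_k,\cdot)$ and put $\bz_k=(\bq_k,\bv_k)$.
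\State Evaluate $t_j=w(F_j(\bz_k))$ for $j=0,\dots,p$.
\State Set $\bq_{k+1}=F_j(\bz_k)$ with probability
       $\alpha_j(\bz_k,t_0,\dots,t_p)$.
\EndFor
\end{algorithmic}
\end{algorithm}

Our benchmark uses a single proposal chosen uniformly from the $p$ available.
Define
\[
  Q(\bq,\cdot)=\frac1p\sum_{j=1}^pF_j(\bq,\cdot)^*\cV(\bq,\cdot),\qquad
  \eta(d\bq,d\btq)=\mu(d\bq)Q(\bq,d\btq),\qquad
  \gamma=\eta\wedge\eta^\perp .
\]
Let $\PMH$ be the Metropolis-Hastings kernel, which proposes from $Q$ and
accepts with probability $d\gamma/d\eta$. For $f:X\to\RR$ and $r\ge1$ put
\[
  \cD_r(P,f)=\int|f(\btq)-f(\bq)|^r\,\mu(d\bq)P(\bq,d\btq),
  \quad\text{so that}\quad
  \cD_r(\PMH,f)=\int|f(\btq)-f(\bq)|^r\,d\gamma .
\]
Thus $\frac12\cD_2$ is the Dirichlet form, and $\frac12\cD_1(P,\one_A)$ is the
flow out of $A$. One part of the theorem uses the following condition:
\begin{itemize}
\item[(R)] $Q$ is reversible with respect to some $\sigma$-finite measure
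$\nu$ with $\mu\ll\nu$.
\end{itemize}

\begin{Theorem}\label{thm:main}
Let $\alpha$ be a local rule with $p$ proposals.
\begin{itemize}
\item[(i)] Suppose $p=1$. Then $\alpha$ is exact if and only if $P_w$
satisfies detailed balance with respect to $w\mu$ for every weight $w$. In
this case $\Gamma(A\times B)\le\gamma(A\times B)$ for all disjoint $A,B$.
Equality is attained, since $\PMH$ is the kernel of an exact local rule.
\end{itemize}
Now let $p\ge1$ be arbitrary, and suppose that $\alpha$ is exact.
\begin{itemize}
\item[(ii)] If $X$ is countably separated, then
$P(\bq,X\setminus\{\bq\})\le p\,\PMH(\bq,X\setminus\{\bq\})$ for
$\mu$-a.e.\ $\bq$.
\item[(iii)] If (R) holds, then for every $f$ and every $r\ge1$,
\begin{equation}\label{eq:main}
  \cD_r(P,f)\le p^r\,\cD_r(\PMH,f).
\end{equation}
\item[(iv)] With no assumption on $Q$, for every $f$ and every $r\ge1$,
\[
  \cD_r(P,f)\le\Lambda_p\,p^r\,\cD_r(\PMH,f),\qquad
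  \Lambda_p:=\exp\big(4\sqrt{p+1}\big).
\]
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:sharp}
The following hold already on finite state spaces.
\begin{itemize}
\item[(i)] For every $p\ge1$, the constant $p$ in Theorem~\ref{thm:main}(ii)
is optimal. For every $p\ge1$ and $r\ge1$, the constant in \eqref{eq:main}
cannot be replaced by one smaller than $(p^r+p)/2$.
\item[(ii)] There is $c>0$ such that, for infinitely many $p$, some exact
local rule with $p$ proposals and some set $A$ satisfy, for all $r\ge1$,
\[
  \cD_r(P,\one_A)\ge\exp(c\log^2p)\,\cD_r(\PMH,\one_A)>0 .
\]
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem:rebase}
If $\alpha$ is exact for $\mu$ and $w$ is a weight, then
$\alpha(\bz,w(F_0)t_0,\dots,w(F_p)t_p)$ is an exact local rule for the
normalization of $w\mu$. The bounds therefore hold for every $P_w$, with the
corresponding Metropolis-Hastings kernel. To prove them for $P$ itself we use
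exactness only for weights with two values.
\end{Remark}

The idea of the proof is to switch off parts of the space by giving them a
very small weight. A transition whose proposals avoid these parts is
unaffected, while the flows across every cut must still balance. The next
lemma records this.

Fix a set $A\subset X$ and $\eps\in(0,1)$. For $E\subset X$ let
$w_E=\one_E+\eps\one_{E^c}$ and
$\alpha^E(\bz)=\alpha(\bz,w_E(F_0(\bz)),\dots,w_E(F_p(\bz)))$. Define
\begin{equation}\label{eq:gab}
\begin{gathered}
  g_E(\bz)=\one_E(F_0(\bz))\sum_{j=1}^p\alpha_j^E(\bz)\,
  \big|\one_A(F_j(\bz))-\one_A(F_0(\bz))\big|,\\
  a(E)=\int_{\{F_0\in A\}}g_E\,d\cM,\qquad
  b(E)=\int_{\{F_0\notin A\}}g_E\,d\cM .
\end{gathered}
\end{equation}
For $B$ disjoint from $A$, let
\[
  \Gamma^\circ(A,B)=\sum_{j=1}^p\int\alpha_j^X\,
  \one\{F_0\in A,\ F_j\in B,\ F_1,\dots,F_p\in A\cup B\}\,d\cM .
\]
This is the flow from $A$ to $B$ through steps whose proposals all lie in
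$A\cup B$. It does not depend on $\eps$, and it equals $\Gamma(A\times B)$ if
$p=1$ or if $B=A^c$.

\begin{Lemma}\label{lem:damp}
Let $\alpha$ be exact.
\begin{itemize}
\item[(a)] The number $g_E(\bz)$ lies in $[0,1]$, vanishes if
$F_0(\bz)\notin E$, and depends on $E$ only through which of
$F_0(\bz),\dots,F_p(\bz)$ lie in $E$.
\item[(b)] $|a(E)-b(E)|\le\eps$ for every $E$.
\item[(c)] $\Gamma^\circ(A,B)\le a(A\cup B)$ for every $B$ disjoint from $A$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) is immediate. By invariance, the flows of $w_E\mu$ under $P_{w_E}$
from $A$ to $A^c$ and from $A^c$ to $A$ are equal. They exceed $a(E)$ and
$b(E)$, respectively, by contributions from $E^c$ that lie in $[0,\eps]$.
This gives (b). For (c), note that $\alpha^E(\bz)=\alpha^X(\bz)$ when all of
$F_0(\bz),\dots,F_p(\bz)$ lie in $E$.
\end{proof}

\section{Connection to the Involutive Framework}\label{sec:one}

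We first check that Definition~\ref{def:rule} includes all reversible
kernels. Say that selection probabilities $\hat\alpha_j(\bz)$ \emph{extend}
to a rule $\alpha$ if $\hat\alpha_j(\bz)=\alpha_j(\bz,1,\dots,1)$ for all $j$.

\begin{Proposition}\label{prop:ext}
Selection probabilities $\hat\alpha_0,\dots,\hat\alpha_p$ whose kernel is
$\mu$-reversible extend to an exact local rule.
\end{Proposition}
\begin{proof}
Put $\alpha_j=\hat\alpha_j\,(1\wedge t_j/t_0)$ for $j\ge1$, and give the
remaining probability to $\alpha_0$. For disjoint $A,B$, the flow of $w\mu$
under $P_w$ from $A$ to $B$ is
$\int_{A\times B}w(\bq)\wedge w(\btq)\,d\Gamma$. Since $\Gamma$ is symmetric,
$P_w$ is $w\mu$-reversible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Detailed balance implies invariance. Conversely, let $\alpha$ be exact, let
$A,B$ be disjoint, and take $E=A\cup B$ in \eqref{eq:gab}. There is only one
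proposal, so a move between $A$ and $B$ sees only the weight $1$. Hence
$b(E)=\Gamma(B\times A)$, while $a(E)$ equals $\Gamma(A\times B)$ plus the
flow of $w_E\mu$ from $A$ to $E^c$. By invariance, this last flow is at most
$(w_E\mu)(E^c)\le\eps$. Lemma~\ref{lem:damp}(b) now gives
\[
  |\Gamma(A\times B)-\Gamma(B\times A)|\le2\eps .
\]
Letting $\eps\to0$ shows that $\Gamma$ is symmetric. By
Remark~\ref{rem:rebase}, every $P_w$ is reversible.

For disjoint cells $C,C'$, symmetry gives
$\Gamma(C\times C')\le\eta(C\times C')\wedge\eta(C'\times C)$. Summing over
$C\subset A$ and $C'\subset B$ and applying Lemma~\ref{lem:part} yields
$\Gamma(A\times B)\le\gamma(A\times B)$. Finally, the acceptance probability
$\hat\alpha_1=(d\gamma/d\eta)(F_0,F_1)$ produces the reversible kernel
$\PMH$, and it extends to an exact rule by Proposition~\ref{prop:ext}.
\end{proof}

For $p=1$, the measure $\Gamma$ is the sum of
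$(F_0,F_1)^*(\hat\alpha\cM)$, where $\hat\alpha=\hat\alpha_1$, and a
symmetric measure coming from rejections. Thus, for an arbitrary map $S=S_1$,
\begin{equation}\label{eq:crit}
  \hat\alpha\text{ extends to an exact local rule}
  \iff (F_0,F_1)^*(\hat\alpha\cM)\text{ is symmetric}.
\end{equation}
The theorem of \cite{GKM} is a case in which the right side holds. Under (P1)
and (P2), the choice \eqref{eq:inv} gives $\hat\alpha\cM=\cM\wedge S^*\cM$.
This measure is $S$-invariant, and $(F_0,F_1)\circ S=(F_1,F_0)$.

We now turn to the converse for the accept-reject step on the extended phase
space. That is, we take $Z=X\times Y$ as the state space, $\cM$ as the
target, and $S$ as a deterministic proposal.

\begin{Corollary}\label{cor:nec}
Let $\cM$ be a probability measure on a countably separated space $Z$, and
let $S:Z\to Z$ be any measurable map. An acceptance probability
$\hat\alpha:Z\to[0,1]$ for the proposal $S$ extends to an exact local rule if
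and only if
\[
  S^2=I\quad(\hat\alpha\cM)\text{-a.e.}\qquad\text{and}\qquad
  S^*(\hat\alpha\cM)=\hat\alpha\cM .
\]
If these hold and $\hat\alpha>0$ almost everywhere, then (P1) holds
$\cM$-a.e., (P2) holds, and $\hat\alpha\le1\wedge dS^*\cM/d\cM$.
\end{Corollary}
\begin{proof}
By \eqref{eq:crit}, we must decide when $\rho=(I,S)^*(\hat\alpha\cM)$ is
symmetric. The measure $\rho$ is carried by the graph of $S$. If it is
symmetric, it is also carried by the reflected graph and its marginals agree.
These are the two stated conditions. Conversely, the conditions give
$\rho^\perp=(S,S^2)^*(\hat\alpha\cM)=(I,S)^*S^*(\hat\alpha\cM)=\rho$.

If $\hat\alpha>0$ a.e., then $\cM$ and $\hat\alpha\cM$ have the same null
sets, which gives (P1) and (P2). The bound follows from
$\hat\alpha\cM=S^*(\hat\alpha\cM)\le S^*\cM$.
\end{proof}

\begin{Remark}
In particular, a non-reversible single-proposal kernel, such as one
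constructed in \cite{Bie}, never extends to an exact local rule. Adapting it
to a reweighted target requires information about the weight beyond its
values at the current and proposed states.
\end{Remark}

\section{Multiproposal methods}\label{sec:multi}

Throughout this section $\alpha$ is exact. We first reduce
Theorem~\ref{thm:main}(iii) and (iv) to a bound on $\Gamma^\circ$, and then
prove that bound in the two cases.

\subsection{From cuts to observables}

\begin{Lemma}\label{lem:gaps}
Suppose that $\Gamma^\circ(A,B)\le c\,\gamma(A\times B)$ for all disjoint
$A,B$. Then
\[
  \cD_r(P,f)\le c\,p^{r-1}\,\cD_r(\PMH,f)
  \qquad\text{for all $f$ and all $r\ge1$.}
\]
\end{Lemma}
\begin{proof}
For $r=1$, apply the hypothesis to $\{f>s\}$ and $\{f\le s\}$ in both orders,
add, and integrate over $s\in\RR$.

Let $r>1$. For $s<t$, apply the hypothesis to $\{f\ge t\}$ and $\{f\le s\}$
in both orders, add, and integrate against $r(r-1)(t-s)^{r-2}\,ds\,dt$. This
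measure gives mass $(y-x)^r$ to the triangle $\{x\le s<t\le y\}$. By
Tonelli's theorem the right side becomes $c\,\cD_r(\PMH,f)$.

On the left side, fix $\bz$ and the selected index $j$. The pair $(s,t)$
contributes exactly when $[s,t]$ lies between $f(F_0)$ and $f(F_j)$ and no
value $f(F_i)$ lies in $(s,t)$. The values $f(F_0),\dots,f(F_p)$ cut the
interval between $f(F_0)$ and $f(F_j)$ into at most $p$ pieces, of lengths
$\ell_1,\ell_2,\dots$. The contribution is therefore
\[
  \sum_k\ell_k^r\ge p^{1-r}\,|f(F_j)-f(F_0)|^r,
\]
by convexity. Integrating against $\alpha_j^X\,d\cM$ and summing over $j$
shows that the left side is at least $p^{1-r}\cD_r(P,f)$.
\end{proof}

\subsection{Case 1: Reversible Proposal Kernels}

The next lemma switches on one cell at a time. At each step it measures the
change of flow from the side of the cut opposite to the new cell.

\begin{Lemma}\label{lem:order}
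Let $A,B$ be disjoint. Let $C_1,\dots,C_n$ be a partition of $A\cup B$ in
which each cell lies in $A$ or in $B$. Then
\[
  \Gamma^\circ(A,B)\le p\sum\eta(C_k\times C_l),
\]
where the sum is over the pairs $k<l$ such that one of $C_k,C_l$ lies in $A$
and the other in $B$.
\end{Lemma}
\begin{proof}
Put $E_l=C_1\cup\dots\cup C_l$ and $E_0=\emptyset$, so that $a(E_0)=0$.
Suppose that $C_l\subset B$, and consider $\bz$ with $F_0(\bz)\in A$. By
Lemma~\ref{lem:damp}(a), we have $g_{E_l}(\bz)=g_{E_{l-1}}(\bz)$ unless
$F_0(\bz)\in A\cap E_{l-1}$ and some proposal lies in $C_l$. A union bound
gives
\[
  a(E_l)-a(E_{l-1})\le p\,\eta\big((A\cap E_{l-1})\times C_l\big).
\]
If $C_l\subset A$, the same argument applies to $b$, and
Lemma~\ref{lem:damp}(b) gives
\[
  a(E_l)-a(E_{l-1})\le b(E_l)-b(E_{l-1})+2\eps
  \le p\,\eta\big((B\cap E_{l-1})\times C_l\big)+2\eps .
\]
Sum over $l$, use Lemma~\ref{lem:damp}(c), and let $\eps\to0$.
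\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Write $\mu=\pi\nu$ with $\pi$ finite. The measure
$\kappa(d\bq,d\btq)=\nu(d\bq)Q(\bq,d\btq)$ is symmetric, so
\[
  \eta=\pi(\bq)\kappa,\qquad\eta^\perp=\pi(\btq)\kappa,\qquad
  \gamma=\big(\pi(\bq)\wedge\pi(\btq)\big)\kappa .
\]
Let $\pi_n=n\wedge2^{-n}\lfloor2^n\pi\rfloor$. Given disjoint $A,B$, take as
cells their intersections with the level sets of $\pi_n$. Order the cells by
increasing value of $\pi_n$, with the cell of $A$ first in case of a tie.
Lemma~\ref{lem:order} gives
\[
  \frac1p\,\Gamma^\circ(A,B)\le
  \int_{A\times B}\one\{\pi_n(\bq)\le\pi_n(\btq)\}\,d\eta
  +\int_{A\times B}\one\{\pi_n(\btq)<\pi_n(\bq)\}\,d\eta^\perp .
\]
Since $\pi_n$ is a nondecreasing function of $\pi$ and $\pi_n\to\pi$, both
indicators converge pointwise to their versions with $\pi$. By dominated
convergence the right side tends to $\gamma(A\times B)$. Apply
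Lemma~\ref{lem:gaps} with $c=p$.
\end{proof}

When one side of the cut is a single cell, a suitable order exists without
(R). This gives the bound on the probability of moving.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\cC$ be a finite partition of $X$ and $C\in\cC$. List first the cells
$C'\ne C$ with $\eta(C'\times C)\le\eta(C\times C')$, then $C$, and then the
rest. Lemma~\ref{lem:order} with $A=C$ and $B=C^c$ yields
\begin{equation}\label{eq:cell}
  \Gamma(C\times C^c)\le p\sum_{C'\ne C}\eta(C\times C')\wedge\eta(C'\times C).
\end{equation}
Choose successively finer finite partitions $\cC_n$ that separate points. The
sets $\Delta_n=\bigcup_{C\in\cC_n}C\times C$ decrease to the diagonal
$\Delta$. Given $G\subset X$ and $\delta>0$, let $\cC$ refine $\cC_n$,
$\{G,G^c\}$ and the partition of Lemma~\ref{lem:part}. Summing
\eqref{eq:cell} over $C\subset G$ gives
\[
  \Gamma\big((G\times X)\setminus\Delta_n\big)
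  \le p\,\gamma\big((G\times X)\setminus\Delta\big)+p\delta .
\]
Let $\delta\to0$ and $n\to\infty$. Since $G$ is arbitrary, the claim follows.
\end{proof}

\subsection{Case 2: General Proposal Kernels}

Without (R), comparing $\eta(C\times C')$ with $\eta(C'\times C)$ may produce
cycles among the cells, and then no order is suitable. We replace the
telescoping sum by a signed combination of sets that are switched on.

Let $\cC=\cA\sqcup\cB$ be a finite set with two \emph{sides}. Suppose that,
for each $x\in\cA$ and $y\in\cB$, exactly one of the two \emph{beats} the
other. An element $c$ \emph{dominates} $U\subset\cC$ if $c\in U$ and $c$
beats every element of $U$ on the opposite side. A function $g$ of subsets
$\cE\subset\cC$ \emph{depends only on $U$} if $g(\cE)=g(\cE\cap U)$.

\begin{Lemma}\label{lem:game}
There is a linear functional $L$ on the functions of subsets of $\cC$ with
the following properties.
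\begin{itemize}
\item[(a)] Suppose that $g$ depends only on $U$, that $c$ dominates $U$, and
that $g(\cE)=0$ whenever $c\notin\cE$. Then $Lg=g(\cC)$ if $c\in\cA$, and
$Lg=0$ if $c\in\cB$.
\item[(b)] If $0\le g\le1$ and $g$ depends only on a set $U$ with
$|U|\le p+1$, then $|Lg|\le\Lambda_p/2$.
\end{itemize}
\end{Lemma}

The proof uses a randomized relative of the elimination protocol of
Yannakakis \cite{Yan}.

\begin{proof}
Fix a linear order on each side. On a set $T\subset\cC$ the two sides move
alternately, starting with $\cA$. An element is \emph{eligible} if it beats
everything that the opponent has picked so far. The side to move picks its
first eligible element of $T$, and loses if there is none. Each side's
eligible set shrinks, and each pick is beaten by the opponent's reply. So
each side's picks are strictly increasing in its order, and the game ends.

Choose the two orders independently and uniformly, and let $s(T)$ be the
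probability that $\cA$ wins on $T$. The functions
$m_T(\cE)=\one\{T\subset\cE\}$ form a basis. Define $L$ by $Lm_T=s(T)$.

A function $g$ as in (a) is a linear combination of the $m_T$ with
$c\in T\subset U$. On each such $T$ the element $c$ is always eligible, so
its side wins. Since $m_T(\cC)=1$, part (a) follows.

For (b), fix the orders. Consider a play
$\omega=(x_1,y_1,\dots,y_{k-1},x_k)$ that is won by $\cA$ on at least one set
$T$, and let $\Omega$ be the set of its picks. Let $N_\omega$ consist of the
elements that, at some turn of $\omega$, are eligible for the side to move
and precede its pick, together with the elements eligible for $\cB$ after
$x_k$. The play on $T$ is $\omega$ exactly when $\Omega\subset T$ and
$T\cap N_\omega=\emptyset$. By inclusion-exclusion, the indicator of this
event is
\[
  \sum_{\Omega'\subset\Omega}(-1)^{|\Omega'|}\,
  m_T\big(\cC\setminus(N_\omega\cup\Omega')\big).
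\]
By linearity, $Lg$ is therefore the expectation, over the orders, of
\[
  \sum_\omega\sum_{\Omega'\subset\Omega}(-1)^{|\Omega'|}\,
  g\big(\cC\setminus(N_\omega\cup\Omega')\big).
\]
The inner sum vanishes unless $\Omega\subset U$, and its absolute value is at
most $2^{|\Omega|-1}$.

A set $\Omega$ determines at most one sequence $\omega$, whatever the orders,
because $x_i$ beats exactly $i-1$ of its elements and $y_i$ beats exactly
$i$. If $\Omega$ has $k$ elements in $\cA$ and $l$ in $\cB$, this sequence is
increasing on both sides with probability $1/(k!\,l!)$. Put $u=|U\cap\cA|$
and $u'=|U\cap\cB|$. Using $\sum_kx^k/(k!)^2\le e^{2\sqrt x}$, we obtain
\[
  |Lg|\le\frac12\sum_{k,l\ge0}\binom uk\binom{u'}l\frac{2^{k+l}}{k!\,l!}
  \le\frac12\exp\big(2\sqrt{2u}+2\sqrt{2u'}\big)
  \le\frac12\exp\big(4\sqrt{p+1}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
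Let $\cA$ and $\cB$ be finite partitions of disjoint sets $A$ and $B$. Say
that $C\in\cA$ beats $C'\in\cB$ if $\eta(C\times C')\ge\eta(C'\times C)$, and
that $C'$ beats $C$ otherwise. Let $L$ be the functional of
Lemma~\ref{lem:game}, which does not depend on $\eps$.

For $\bz$ with $F_0(\bz)\in A\cup B$, let $c(\bz)$ be the cell containing
$F_0(\bz)$, and let $U(\bz)$ be the set of cells containing at least one of
$F_0(\bz),\dots,F_p(\bz)$. Call $\bz$ \emph{bad} if $c(\bz)$ does not
dominate $U(\bz)$. In that case some proposal lies in a cell that beats
$c(\bz)$, so
\[
  \cM(\text{bad})\le p\,m,\qquad
  m:=\sum_{C\in\cA,\,C'\in\cB}\eta(C\times C')\wedge\eta(C'\times C).
\]

Identify a set of cells $\cE$ with its union. By Lemma~\ref{lem:damp}(a), the
function $\cE\mapsto g_\cE(\bz)$ depends only on $U(\bz)$ and vanishes when
$c(\bz)\notin\cE$. It is identically zero if $F_0(\bz)\notin A\cup B$. Apply
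$L$ under the integrals in \eqref{eq:gab}, using Lemma~\ref{lem:game}(b) at
bad points and Lemma~\ref{lem:game}(a) at the others. This gives
\[
  La\ge a(A\cup B)-\Big(\frac{\Lambda_p}2+1\Big)\cM(\text{bad},\,F_0\in A),
  \qquad
  Lb\le\frac{\Lambda_p}2\,\cM(\text{bad},\,F_0\in B).
\]
By Lemma~\ref{lem:damp}(b), $La-Lb\to0$ as $\eps\to0$. Since
$\Lambda_p/2+1\le\Lambda_p$, Lemma~\ref{lem:damp}(c) yields
$\Gamma^\circ(A,B)\le\Lambda_p\,p\,m$. By Lemma~\ref{lem:part}, the
partitions can be chosen with $m$ arbitrarily close to $\gamma(A\times B)$.
Apply Lemma~\ref{lem:gaps} with $c=\Lambda_p\,p$.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

In this section $X$ is finite and $Y=X^p$. The variable $\bv$ is a list of
proposals, and $S_j$ exchanges $\bq$ with the $j$-th entry. A list of fewer
than $p$ distinct states is padded with copies of the current state. Thus,
for $y\ne x$, the number $pQ(x,y)$ is the probability that $x$ lists $y$. We
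leave $\mu$ unnormalized, which does not affect any ratio.

It is enough to design rules for weights with values in $\{0,1\}$, by the
following layer-cake argument.

\begin{Lemma}\label{lem:slice}
For each $E\subset X$, let $\beta^E(\bz)$ be selection probabilities, defined
when $F_0(\bz)\in E$. Suppose that they depend on $E$ only through which of
$F_1(\bz),\dots,F_p(\bz)$ lie in $E$, and that their kernel leaves
$\one_E\mu$ invariant. Then $\beta^X$ extends to an exact local rule.
\end{Lemma}
\begin{proof}
For a weight $w$, use the selection probabilities
\[
  \frac1{w(F_0(\bz))}\int_0^{w(F_0(\bz))}\beta^{\{w>s\}}(\bz)\,ds .
\]
They depend on $w$ only through its values at $F_0(\bz),\dots,F_p(\bz)$, so
they come from a local rule. They equal $\beta^X$ when $w\equiv1$. Finally,
$(w\mu)P_w=\int_0^\infty\one_{\{w>s\}}\mu\,ds=w\mu$.
\end{proof}

\subsection{A long cycle}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
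Let $X=\{0,\dots,p\}$, $\mu(i)=N^i$ with $N>1$, and $\theta=1/(p+1)$. Define
a symmetric array by
\[
  R(i,i+1)=\theta N^{-i},\qquad R(i,k)=\theta N^{-k}\quad(k\ge i+2).
\]
With probability $\theta N^{-i}$, state $i$ uses its \emph{main list}
$\{0,\dots,i-1,i+1\}\cap X$, which has at most $p$ entries. For each $k$ in
that list, $\theta N^{-i}\le R(i,k)$. Add one-point lists so that $i$ lists
each $k\ne i$ with total probability $R(i,k)$, and give the remaining
probability to the empty list. This is possible because $(p+1)\theta=1$. Then
$Q$ is symmetric, so (R) holds with counting measure. For $i<k$,
\[
  p\,\gamma(i,k)=\theta\quad\text{if }k=i+1,\qquad
  p\,\gamma(i,k)=\theta N^{i-k}\quad\text{otherwise}.
\]

Given $E$, state $i\in E$ stays in place unless it has drawn its main list
and $\{0,\dots,i\}\subset E$. In that case it moves to $i+1$ if $i+1\in E$,
and to $0$ otherwise. If $0\notin E$, nothing moves. If $k$ is maximal with
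$\{0,\dots,k\}\subset E$, a flow of size $\theta$ runs around the cycle
$0\to1\to\dots\to k\to0$. Hence Lemma~\ref{lem:slice} applies.

For $E=X$ and $f(i)=i$ we have $\cD_r(P,f)=\theta(p+p^r)$, whereas
$\cD_r(\PMH,f)\to2\theta$ as $N\to\infty$. The ratio tends to $(p^r+p)/2$.
Similarly, $P(0,X\setminus\{0\})=\theta$ and
$\PMH(0,X\setminus\{0\})\to\theta/p$.
\end{proof}

\begin{Remark}
For $p\ge2$ this example has $\Gamma(p,0)/\gamma(p,0)=pN^p$. The pointwise
comparison of \cite{PZ} therefore fails for non-reversible exact rules,
whatever the constant.
\end{Remark}

\subsection{One-way proposals}

Let $G$ be a graph on $n$ vertices. A vertex set $W$ \emph{separates} a
clique $K$ from an independent set $J$ if $K\subset W$ and
$J\cap W=\emptyset$. Let $\sigma(G)$ be the least number of sets needed to
separate all disjoint pairs $(K,J)$. Each $W$ defines a rectangle of disjoint
pairs, so $\lceil\log_2\sigma(G)\rceil$ is at least the co-nondeterministic
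communication complexity of the clique versus independent set problem
\cite{Yan}.

We use the following lower bound of Pabbaraju \cite{Pab}: there is $c_0>0$
such that, for infinitely many $n$, some graph on $n$ vertices satisfies
\begin{equation}\label{eq:cis}
  \sigma(G)\ge\exp(c_0\log^2n).
\end{equation}
The earlier bounds of G\"o\"os \cite{Goo} and of Balodis et al.\ \cite{BBGJK}
would already rule out a polynomial factor. The latter gives \eqref{eq:cis}
up to a power of $\log\log n$ in the exponent.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
\emph{Step 1: a pair that is hard to separate.} Let
\[
  \delta=\min_\rho\max_W\rho\{(K,J):W\text{ separates }K\text{ from }J\}>0,
\]
where $\rho$ ranges over the probability measures on disjoint pairs. By the
minimax theorem, some random set $W$ separates each pair with probability at
least $\delta$. There are at most $3^n$ pairs and $3^ne^{-2n}<1$. So
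$\lceil2n/\delta\rceil$ independent copies of $W$ separate all pairs with
positive probability, and
\begin{equation}\label{eq:delta}
  \delta\le3n/\sigma(G).
\end{equation}

\emph{Step 2: the state space.} Let $A_0,B_0$ be disjoint copies of
$V(G)\times\{0,1\}$. Add two further states $x_*,y_*$ and put
\[
  A=A_0\cup\{x_*\},\qquad B=B_0\cup\{y_*\},\qquad X=A\cup B,\qquad
  p=|X|-1=4n+1 .
\]
Say that $(u,i)\in A_0$ \emph{sees} $(v,j)\in B_0$ if $u$ is adjacent to $v$,
or if $u=v$ and $i=j$. Otherwise $(v,j)$ sees $(u,i)$.

Draw $(K,J)$ from a minimizing $\rho$, and independently draw uniform labels
$\ell\in\{0,1\}^{V(G)}$. Define
\begin{align*}
  T_A&=\{(v,\ell_v):v\in J\}\subset A_0, &
  H_A&=\{(v,\ell_v):v\in K\}\subset A_0,\\
  T_B&=\{(v,\ell_v):v\in K\}\subset B_0, &
  H_B&=\{(v,1-\ell_v):v\in J\}\subset B_0 .
\end{align*}
Every state of $H_A$ sees all of $T_B$, and every state of $H_B$ sees all of
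$T_A$. Moreover, for every $E\subset X$,
\begin{equation}\label{eq:hard}
  \Prb(T_A\subset E,\ H_A\cap E=\emptyset)\le\delta,\qquad
  \Prb(T_B\subset E,\ H_B\cap E=\emptyset)\le\delta .
\end{equation}
Indeed, on the first event the set $\{v:(v,\ell_v)\in A_0\setminus E\}$
separates $K$ from $J$, and this set is independent of $(K,J)$. For the
second event, let $\ell'=\ell$ on $K$ and $\ell'=1-\ell$ off $K$. Then
$\ell'$ is again uniform and independent of $(K,J)$, and on this event the
set $\{v:(v,\ell'_v)\in B_0\cap E\}$ separates $K$ from $J$.

\emph{Step 3: two ways of sharing the same flow.} Fix an order on $X$. For
$E\subset X$ let $O_E$ be the event
$\{T_A\cup T_B\cup\{x_*,y_*\}\subset E\}$. For $x\in A_0$ put
\[
  \psi_x(E)=\Prb(O_E,\ x\text{ is the first element of }H_A\cap E),\qquad
  \psi_{x_*}(E)=\Prb(O_E,\ H_A\cap E=\emptyset).
\]
Define $\psi_y(E)$ for $y\in B$ in the same way, using $H_B$. Then
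\begin{equation}\label{eq:share}
  \sum_{x\in A\cap E}\psi_x(E)=\Prb(O_E)=\sum_{y\in B\cap E}\psi_y(E),
\end{equation}
and $\psi_{x_*},\psi_{y_*}\le\delta$ by \eqref{eq:hard}. For $x\in A_0$, the
value $\psi_x(E)$ is determined by the intersection of $E$ with
$A\cup\{y_*\}$ and with the set of states that $x$ sees. This is because
$x\in H_A$ implies that $x$ sees all of $T_B$. The symmetric statement holds
for $y\in B_0$.

\emph{Step 4: the rule.} Give mass $1$ to each state of $A_0\cup B_0$, and
mass $2n+\delta$ to each of $x_*,y_*$. We describe the moves from $A\cap E$;
those from $B\cap E$ are symmetric.
\begin{itemize}
\item A state $x\in A_0$ always lists the other states of $A$, the state
$y_*$, and the states that it sees. It stays in place if $x_*\notin E$.
Otherwise it moves to $y_*$ with probability $\psi_x(E)$, and to $x_*$ with
the remaining probability.
\item For each $x\in A_0$, the state $x_*$ lists $x$ alone with probability
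$1/(2n+\delta)$, and then moves to $x$ if and only if $x\in E$. With
probability $\delta/(2n+\delta)$ it lists all other states, and then moves to
$y_*$ with probability $\psi_{x_*}(E)/\delta$ and otherwise stays.
\end{itemize}
No mass leaves $E$. If $x_*\notin E$, no mass moves into or out of any state
of $A$. If $x_*\in E$, each $x\in A_0\cap E$ receives and sends one unit. The
state $x_*$ sends $|A_0\cap E|+\psi_{x_*}(E)$ and receives
\[
  \sum_{x\in A_0\cap E}\big(1-\psi_x(E)\big)+\sum_{y\in B\cap E}\psi_y(E).
\]
These amounts agree by \eqref{eq:share}. The same holds in $B$, so
Lemma~\ref{lem:slice} provides an exact local rule.

\emph{Step 5: comparison.} For $E=X$ we have
$\Gamma(A\times B)=\Gamma(B\times A)=\Prb(O_X)=1$. No two states
$x\in A_0$ and $y\in B_0$ list each other, so $\gamma(A_0\times B_0)=0$. Each
of the other $4n+1=p$ pairs in $A\times B$ has $p\,\gamma(x,y)=\delta$. Hence
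$\gamma(A\times B)=\delta$, and by \eqref{eq:delta},
\[
  \frac{\cD_r(P,\one_A)}{\cD_r(\PMH,\one_A)}=\frac1\delta\ge\frac{\sigma(G)}{3n}.
\]
Since $p=4n+1$, the bound \eqref{eq:cis} completes the proof.
\end{proof}

\section{Connections with classical and lifted algorithms}\label{sec:class}

Condition (R) concerns only the averaged marginal of the proposals, which may
depend on one another in any way. It holds for symmetric random walk
proposals, with Lebesgue measure, and for preconditioned Crank-Nicolson
proposals, with the Gaussian reference measure. It also holds whenever
$(F_0,\dots,F_p)$ is exchangeable under $\cV(\bq,d\bv)\nu(d\bq)$, as in the
multiproposal pCN method of \cite{GHKM24}. For these proposals,
\eqref{eq:main} limits every exact local selection rule, reversible or not.
Langevin and Hamiltonian proposals need not satisfy (R), but parts (i), (ii)
and (iv) of Theorem~\ref{thm:main} apply to them.

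The theorem also covers samplers with a memory variable $\bm$, such as a
momentum. Suppose that the $p$ proposed positions are drawn from a law that
depends on $(\bq,\bm)$ but not on $w$. Suppose that the next position is
selected by a local rule, which may use $\bm$, and that $\bm$ is then updated
in any manner. Call this lifted sampler \emph{exact} if there is a Markov
kernel $\lambda$, independent of $w$, such that
$w(\bq)\mu(d\bq)\lambda(\bq,d\bm)$ is invariant for every weight $w$. Define
$Q$ by averaging the proposals over $\bm\sim\lambda(\bq,\cdot)$.

\begin{Corollary}\label{cor:lift}
Let $(\bq_n,\bm_n)$ be the stationary chain of an exact lifted sampler with
$w\equiv1$. Assume that $p=1$ or that (R) holds. Then, for all $f$, $A$,
$n\ge1$ and $r\ge1$,
\[
  \|f(\bq_n)-f(\bq_0)\|_{L^r}\le np\,\cD_r(\PMH,f)^{1/r},\qquad
  \Prb(\bq_0\in A,\ \bq_n\notin A)\le np\,\gamma(A\times A^c).
\]
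In particular, with
$\mathrm{Gap}=\inf_f\cD_2(\PMH,f)/(2\,\mathrm{Var}_\mu f)$,
\[
  \sup_f\mathrm{Corr}\big(f(\bq_0),f(\bq_n)\big)\ge1-(np)^2\,\mathrm{Gap},
\]
where both extrema are over nonconstant $f\in L^2(\mu)$.
\end{Corollary}
\begin{proof}
Include $\bm\sim\lambda(\bq,\cdot)$ in the auxiliary variable $\bv$. The
position update is then an exact local rule, and $\Gamma$ is the law of each
pair $(\bq_k,\bq_{k+1})$. Inequality \eqref{eq:main} holds for this rule; for
$p=1$ it follows from Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:gaps}.
Minkowski's inequality gives the first bound. By stationarity, the second is
its case $r=1$, $f=\one_A$. For $\mathrm{Var}_\mu f=1$ the correlation equals
$1-\frac12\|f(\bq_n)-f(\bq_0)\|_{L^2}^2$, which gives the third.
\end{proof}

The product $np$ counts evaluations of the target. So at least
$(2\,\mathrm{Gap})^{-1/2}$ evaluations are needed to bring all correlations
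down to $1/2$. Square-root limits of this kind are known for lifts of a
prescribed reversible process \cite{CLP,EL}. In Corollary~\ref{cor:lift} no
relation to such a process is assumed; the comparison with $\PMH$ follows
from locality and exactness. Gagnon and Maire \cite{GM} prove a bound in the
opposite direction for a particular class of lifted samplers.

\begin{Remark}
Two constants are not determined here. For $r>1$ the best constant in
\eqref{eq:main} lies between $(p^r+p)/2$ and $p^r$. Without (R), the best
constant for $r=1$ is at most $p\exp(4\sqrt{p+1})$, and at least
$\exp(c\log^2p)$ for infinitely many $p$. Our definition also requires the
proposals within one step to be drawn before $w$ is evaluated. We make no
claim about non-reversible rules that choose later proposals of a step in
response to earlier values of $w$.
\end{Remark}

\end{document}
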